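# Tree-Width and the Limits of Decidability for Asynchronous Hyperproperties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking asynchronous hyperproperties is undecidable, and the standard remedy is to restrict how the heads that read the different traces may move. We determine how far this remedy can go. The head movements of a run with $d$ branches form a graph, and we prove that every restriction with a decidable emptiness problem bounds the tree-width of this graph. The restriction may be non-regular and may depend on the traces. For restrictions definable in monadic second-order logic, bounded tree-width is also sufficient. The same criterion characterises the regular restrictions under which the full fixpoint calculus $H_\mu$ is decidable. Our proof rests on a new grid theorem for graphs built from paths and order-preserving matchings. It also gives a converse to the tree-width method for FIFO systems: reachability over a class of message sequence charts is decidable only if the class has bounded tree-width.

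## 1 Introduction

Hyperproperties [10] relate several executions of a system. When these executions run at different speeds, a specification has to advance along each of them separately. Gutsfeld, Müller-Olm and Ohrem [16] introduced the fixpoint calculus $H_\mu$ and Alternating Asynchronous Parity Automata (AAPA) for this purpose. They showed that both are highly undecidable, and they gave two decidable analyses. One considers only runs whose heads stay within distance $k$ of each other. The other considers only runs that switch between traces a bounded number of times.

Their aim was to locate the boundary of automatic analysis, and they asked which further decidable analyses exist. Later work has added fragments one at a time. This leaves open whether some quite different restriction on head movements could also be decidable.

We answer this question with a single invariant. The *alignment graph* of a run has a path for each trace, a path for each branch, and an edge from each step to the position it reads. We make three contributions.

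First, we prove that a restriction on runs with $d$ branches has a decidable emptiness problem only if it bounds the tree-width of the alignment graph. Nothing is assumed about the restriction, not even computability. Conversely, the runs of tree-width at most $k$ can be analysed for every $k$. This one family of analyses therefore subsumes every decidable one.

Secondly, we obtain exact criteria for fragments of $H_\mu$. They cover alternation-free formulas over arbitrary finite-state, data-dependent alignments. They also cover the full logic, with unbounded branching and quantifier alternation, under arbitrary regular restrictions on branches.

Finally, the argument applies to communicating finite-state machines. There, bounded tree-width is the standard explanation of decidability [19]. We show that every restriction on the shape of executions that makes reachability decidable has this explanation.

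| Problem | Restriction | Decidable |
|---|---|---|
| runs with $d$ branches | arbitrary | only if tree-width is bounded |
| runs with $d$ branches | MSO-definable | iff tree-width is bounded |
| full $H_\mu$ | regular, on each branch | iff tree-width is bounded |
| FIFO reachability | arbitrary | only if tree-width is bounded |
| FIFO reachability | MSO-definable | iff tree-width is bounded |

*Table 1. Overview of the results.*

Our results concern restrictions on the shape of runs, with the alphabet left free. They do not cover restrictions on what an automaton may test. For runs with unboundedly many branches under a non-regular or data-dependent restriction, we obtain only a necessary condition.

Section 2 collects the known results we use. Section 3 proves the grid theorem, and Section 4 derives undecidability from it, including the result on FIFO systems. Section 5 treats analyses of AAPA and Section 6 treats fragments of $H_\mu$. Section 7 concludes.

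**Related work:** Decidable fragments of asynchronous hyperlogics are given in [3, 5, 6, 7, 16, 17]. Regaud and Zimmermann [21, 22] determine the degree of undecidability of several such logics. These works study particular logics, whereas our lower bound applies to all restrictions at once. Regular languages of head movements, and the letter counts of their loops, were studied for nondeterministic automata in [13, 15].

Madhusudan and Parlato [19] showed that many decidable restrictions of automata with stacks and queues have bounded tree-width. The method was developed further in [1, 4, 12]. Our upper bound in Section 5 is an application of it.

The closest earlier lower bound is Seese's theorem [25]: a class of graphs whose monadic second-order (MSO) theory, with edge quantification, is decidable has bounded tree-width. That proof uses MSO to verify that a guessed minor is a grid. Automata check only local constraints, so it says nothing about emptiness or reachability. For Cayley graphs, the analogue for local constraints is the subject of a conjecture of Ballier and Stein [2]. For FIFO systems, undecidability was known for particular classes of unbounded tree-width, e.g. [14]. We know of no earlier general converse.

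The systems of Section 4 are tiling systems on graphs in the sense of Thomas [27]. The graph morphisms in Lemma 3.6 are the immersions of Stallings [26], and that lemma was suggested by the sum theorem of dimension theory.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. A *Kripke structure* is a finite graph with a set of initial states, labelled by a finite alphabet $\Sigma$. Its *traces* are the label sequences of its infinite initial paths.

An AAPA [16] reads $n$ infinite words, each with its own one-way head. At each node of a run, it chooses a direction $i\in[n]$, reads the letter under head $i$ and advances that head. It then continues in a set of states that satisfies a positive Boolean transition formula. A run is accepting if all its branches satisfy a parity condition. The sequence of directions along a branch is its *schedule*, an element of $[n]^\omega$. An AAPA without conjunctions is a *NAPA*, and its runs have one branch.

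Quantifier-free $H_\mu$ formulas and AAPA are effectively equivalent [16]. We therefore treat an $H_\mu$ formula as a prefix of trace quantifiers followed by an AAPA.

A graph with an $N\times N$ grid minor has tree-width at least $N$ for $N\ge2$. If the vertices of a finite graph can be listed so that at most $b$ edges leave each initial segment, then its tree-width is at most $b$. We also use the following facts.

**Proposition 2.1 ([20]).** *For every $h$ there is a $k$ such that every finite graph of tree-width greater than $k$ has a set $W$ of at least $h$ vertices with the following property. For every vertex set $X$, at least $\min(|W\cap X|,|W\setminus X|)$ edges leave $X$.*

Any sufficiently large well-linked set will do for $W$.

**Proposition 2.2 ([11, 18, 25]).** *A countable graph has tree-width at most $k$ iff all its finite subgraphs do. For each $k$, it is decidable whether an MSO sentence about countable labelled graphs has a model of tree-width at most $k$.*

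**Proposition 2.3 ([9]).** *If $E$ is a closed equivalence relation on a compact Hausdorff space $Y$, then $Y/E$ is compact Hausdorff and the quotient map is closed. If all connected components of a compact Hausdorff space are singletons, then any two of its points are separated by a clopen set.*

## 3 Ordered Grids in Queue Graphs

Alignment graphs and message sequence charts have a common form.

**Definition 3.1 (Queue graph).** A *type* consists of $m$ lines and $r$ channels. Each channel has a source line and a target line, which may coincide. In a *queue graph* of this type, each line is a finite or infinite sequence of vertices. Each channel is a strictly increasing partial map from its source line to its target line.

The *line edges* join consecutive vertices of a line. The *channel edges* join $x$ and $g(x)$ for each channel $g$. A *port* is a channel or the inverse of a channel.

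**Definition 3.2 (Ordered grid).** An *ordered $N\times N$ grid* consists of

- pairwise disjoint intervals $I_1,\dots,I_N$, each contained in a line (the *rows*),
- disjoint intervals $C_{t,1}<\dots<C_{t,N}$ inside each $I_t$ (the *cells*), and
- ports $p_1,\dots,p_{N-1}$,

such that $p_t$ maps some vertex of $C_{t,s}$ into $C_{t+1,s}$ for all $t<N$ and $s\le N$.

An ordered grid yields a grid minor. The grid theorem of Robertson and Seymour [24] provides grid minors too, but their rows and columns may wind arbitrarily through the graph. In an ordered grid, one port carries a whole row to the next and preserves its order. This is the structure that automata can verify.

**Theorem 3.3.** *For every type and every $N$ there is a $k$ such that every finite queue graph of this type with tree-width greater than $k$ contains an ordered $N\times N$ grid.*

We argue by contradiction in a limit of counterexamples. The ports act on the gaps of the limit order, and the absence of grids makes all orbits finite. A topological argument then produces a small cut where none can exist.

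### 3.1 The limit structure

Suppose the theorem fails for some type and some $N\ge2$. Then there are finite queue graphs $G_1,G_2,\dots$ without an ordered $N\times N$ grid, with sets $W_h$ as in Proposition 2.1 and $|W_h|\ge h$. Order the vertices of each $G_h$ by concatenating its lines.

Let $(V,<)$, with its lines, its ports and a set $W$, be the ultraproduct of these structures over a non-principal ultrafilter. By an *interval* we mean a set $[x,y]$ with $x,y\in V$. Let $\mathcal B$ be the family of finite unions of intervals. Łoś's theorem gives the following properties.

- **(P1)** $V$ is a discrete order with endpoints, so $\mathcal B$ is a Boolean algebra. Each line belongs to $\mathcal B$, and each port is strictly increasing. If the domain of a port meets an interval, the intersection has a least and a greatest element.
- **(P2)** $V$ contains no ordered $N\times N$ grid.
- **(P3)** If $X\in\mathcal B$ and only finitely many channel edges leave $X$, then $W\cap X$ or $W\setminus X$ is finite.
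- **(P4)** For every $j$ there are $j$ disjoint intervals that each contain infinitely many elements of $W$.

For (P3), consider a union $X$ of at most $j$ intervals in $G_h$ that is left by at most $j$ channel edges. It is left by at most $3j$ edges in total, so $W_h\cap X$ or $W_h\setminus X$ has at most $3j$ elements. For fixed $j$ this is a first-order statement. For (P4), split each $W_h$ into $j$ consecutive parts of almost equal size.

A *gap* is a partition $c=(L,R)$ of $V$ with $L<R$ such that $L$ is non-empty and has no greatest element. Then $R$ is non-empty and has no least element. A *neighbourhood* of $c$ is an interval $[x,y]$ with $x\in L$ and $y\in R$. For $X\in\mathcal B$, let $[X]$ be the set of gaps that have a neighbourhood inside $X$.

The gaps correspond to the non-principal ultrafilters of $\mathcal B$. By Stone duality they form a compact Hausdorff space $Y$. Its clopen sets are the sets $[X]$, and these form a basis. By compactness, every infinite set $A\subseteq V$ *accumulates* at some gap, meaning that every neighbourhood of the gap contains infinitely many elements of $A$. If $A\subseteq X\in\mathcal B$, this gap lies in $[X]$.

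Call a port $p$ *active* at a gap if its domain meets every neighbourhood of the gap. The gaps at which $p$ is active form a closed set.

**Lemma 3.4.** *Let $p$ be active at $c=(L,R)$. Then $\operatorname{dom}p\cap L$ is cofinal in $L$, and $\operatorname{dom}p\cap R$ is coinitial in $R$. The downward closure of $p(L)$ and the upward closure of $p(R)$ form a gap $p(c)$. The map $c\mapsto p(c)$ is continuous on its closed domain, and its inverse is the map induced by $p^{-1}$.*

*Proof.* Let $y\in R$, and let $z$ be the greatest element of $\operatorname{dom}p$ with $z\le y$. If $z$ were in $L$, the neighbourhood $[z+1,y]$ would miss $\operatorname{dom}p$. So $z\in R$, which proves coinitiality. Cofinality is symmetric.

It follows that $p(L)$ has no greatest element. Suppose some $z$ lay strictly between $p(L)$ and $p(R)$. Then the greatest element of $\operatorname{dom}p^{-1}$ below $z$, which exists by (P1), would be a greatest element of $p(L)$. So no such $z$ exists, and $p(c)$ is a gap.

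Every neighbourhood of $p(c)$ contains an interval $[p(x),p(y)]$ with $x\in L$ and $y\in R$. The active gaps inside $[x,y]$ are mapped to gaps inside $[p(x),p(y)]$. This gives continuity. It also shows that $p^{-1}$ is active at $p(c)$ and maps it back to $c$. ∎

### 3.2 Separating orbits

Every word $\gamma$ of ports now acts on $Y$ as a continuous partial map with closed domain. The *orbit* of a gap is the set of its images under such words.

**Lemma 3.5.** *Any two gaps in the same orbit are connected by a word of fewer than $N$ ports. In particular, every orbit has at most $(2r+1)^N$ elements.*

*Proof.* Otherwise there are distinct gaps $c_t=(L_t,R_t)$ for $t\le N$ and ports $p_t$ with $c_{t+1}=p_t(c_t)$. Choose pairwise disjoint neighbourhoods $I_t$ of these gaps, each inside a line.

We construct the cells column by column, keeping them inside $I_t\cap L_t$. Let $a_t$ be the right end of the last cell constructed in $I_t$, or the left end of $I_t$ if there is none yet. By Lemma 3.4, for each $t<N$ there is an $x_t\in L_t\cap\operatorname{dom}p_t$ with $x_t>a_t$ and $p_t(x_t)>a_{t+1}$. Let the next cell of $I_t$ be the smallest interval that contains $x_t$ (if $t<N$) and $p_{t-1}(x_{t-1})$ (if $t>1$).

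After $N$ rounds we have an ordered $N\times N$ grid, contradicting (P2). ∎

The next lemma is the core of the proof. A set of gaps is *invariant* if it is a union of orbits.

**Lemma 3.6.** *Any two distinct orbits are separated by an invariant clopen subset of $Y$.*

*Proof.* By Lemma 3.5, the orbit relation $E$ is a finite union of graphs of continuous maps with closed domains. So $E$ is closed. By Proposition 2.3, the space $Y/E$ is compact Hausdorff, the quotient map $\pi$ is closed, and it suffices to show that the components of $Y/E$ are singletons. Suppose that a component $C$ has at least two points, and let $Z=\pi^{-1}(C)$. This is a closed invariant set.

*Choosing an orbit.* A *morphism* between orbits is a map $\varphi$ with the following property: whenever a port $p$ is active at $e$, it is active at $\varphi(e)$ and $\varphi(p(e))=p(\varphi(e))$.

Every morphism from an orbit to itself is bijective. Indeed, orbits are finite, so some positive power of the morphism has a fixed point. This power commutes with the ports and therefore fixes the whole orbit.

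Write $\Gamma'\preceq\Gamma$ if there is a morphism from $\Gamma'$ to $\Gamma$. By Lemma 3.5 there are only finitely many orbits up to isomorphism. So we can choose an orbit $\Gamma=\{c_1,\dots,c_q\}\subseteq Z$ that is minimal in this preorder among the orbits in $Z$.

Let $\varphi:\Gamma'\to\Gamma$ be a morphism with $\Gamma'\subseteq Z$. By minimality there is a morphism $\psi:\Gamma\to\Gamma'$. Both $\varphi\psi$ and $\psi\varphi$ are bijective, so $\varphi$ is bijective.

*Nearby orbits.* Choose pairwise disjoint clopen sets $U_i\ni c_i$. Words of ports are continuous and have closed domains, so each $c_i$ has an open neighbourhood $O_i$ with the following property. If a word $\gamma$ of at most $N$ ports is defined at some $e\in O_i$, then $\gamma$ is defined at $c_i$, and $\gamma(e)$ lies in the same set $U_j$ as $\gamma(c_i)$.

Let $e\in O_i\cap Z$. Every element of the orbit of $e$ has the form $\gamma(e)$ with $|\gamma|<N$, so it lies in exactly one $U_j$. Map it to $c_j$. Applying the property of $O_i$ to $\gamma$ followed by one more port shows that this map is a morphism into $\Gamma$. It is therefore bijective. With $O=\bigcup_iO_i$, we conclude:

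$$\text{every orbit in } Z \text{ that meets } O \text{ has exactly one element in } U_1. \tag{$*$}$$

*Disconnecting $C$.* Let $O^*$ be the union of all orbits contained in $O$. It is invariant, it contains $\Gamma$, and it is open because $\pi$ is closed. Let $\Gamma_1$ be another orbit in $Z$. Choose a clopen set $U$ with
$$c_1\in U\subseteq (O^*\cap U_1)\setminus\Gamma_1 .$$
Then $F=\pi(U\cap Z)$ is a closed, non-empty, proper subset of $C$. By $(*)$,
$$F=\bigl(C\cap\pi(O^*)\bigr)\setminus\pi\bigl(Z\cap(U_1\setminus U)\bigr).$$
Here $\pi(O^*)$ is open and the subtracted set is closed. So $F$ is also open in $C$, which contradicts the connectedness of $C$. ∎

We can now complete the argument.

*Proof of Theorem 3.3.* By (P4), $W$ accumulates at infinitely many gaps. Orbits are finite, so two of these gaps lie in different orbits. By Lemma 3.6 there is an $X\in\mathcal B$ such that $[X]$ is invariant and contains exactly one of the two. Then $W\cap X$ and $W\setminus X$ are both infinite.

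By (P3), infinitely many channel edges leave $X$. So for some port $p$, the set
$$A=\{x\in X\cap\operatorname{dom}p : p(x)\notin X\}$$
is infinite. It accumulates at a gap $e\in[X]$, and $p$ is active at $e$.

Every neighbourhood of $p(e)$ contains an interval $[p(x),p(y)]$ where $[x,y]$ is a neighbourhood of $e$. It therefore contains an element of $p(A)$, which lies outside $X$. Hence $p(e)\notin[X]$, contradicting invariance. ∎

## 4 Local Constraints on Queue Graphs

We next show that an ordered grid suffices to simulate a Turing machine by local checks.

**Definition 4.1 (Line system).** A *line system* for a given type consists of

- a finite set $\Lambda$ of labels, each of which *declares* a set of ports,
- a relation $R_g\subseteq\Lambda\times\Lambda$ for each channel $g$, and
- a finite set of tuples $(L_1,\dots,L_m)$ of regular languages over $\Lambda$.

It *accepts* a finite queue graph if the vertices can be labelled so that three conditions hold. Each label declares exactly the ports defined at its vertex. The labels of $x$ and $g(x)$ are related by $R_g$. For one of the tuples, each line $\ell$ spells a word of $L_\ell$.

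**Theorem 4.2.** *Given a type and a deterministic Turing machine $M$, one can compute a line system $\mathcal S_M$ with the following properties.*

1. *If $M$ does not halt on the empty input, then $\mathcal S_M$ accepts no finite queue graph.*
2. *If $M$ halts, there is a $k$ such that $\mathcal S_M$ accepts every finite queue graph of tree-width greater than $k$.*

*Proof.* We may assume that the tape of $M$ is one-way infinite. A *configuration* is a word $\triangleright c\,\triangleleft$, where $c$ lists an initial part of the tape together with the head and the state. Trailing blanks are allowed. Let $\operatorname{next}(u)$ be the successor configuration of the same length as $u$. It is undefined if $u$ is halting or if the head would leave the listed part. A finite automaton can check $v=\operatorname{next}(u)$ while reading $u$ and $v$ in parallel.

*The system.* A label may mark its vertex as the beginning or end of a row, or as the beginning of a cell. It may also carry an *input* and an *output*. Each of these is a pair $(p,a)$ of a declared port and a configuration symbol.

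The line languages require that the rows are disjoint intervals and contain all inputs and outputs. Within a row, all inputs name the same port, and so do all outputs. Let $u$ and $v$ be the words spelled by the input symbols and the output symbols of a row. The row must be of one of three kinds.

- *Initial:* $u$ is empty and $v$ is an initial configuration.
- *Final:* $u$ is a halting configuration and $v$ is empty.
- *Inner:* the row is divided into cells with one input and one output each, $u$ is a configuration, and $v=\operatorname{next}(u)$.

These conditions are regular, because the cells keep $u$ and $v$ in step. We use one tuple of languages for each line, which additionally requires an initial row on that line.

The relations $R_g$ impose the following for every port $p$: a vertex $x$ has output $(p,a)$ iff $p(x)$ has input $(p^{-1},a)$.

*Property 1.* Suppose $\mathcal S_M$ accepts a finite queue graph, and fix a port $p$. It maps the vertices with an output naming $p$ bijectively, and in order, onto the vertices with an input naming $p^{-1}$. So these two sets spell the same sequence of symbols.

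On both sides this sequence is a concatenation of configurations, one for each row that uses the port. The symbol $\triangleright$ determines the factorisation. Hence the output of the $j$-th row on one side equals the input of the $j$-th row on the other.

We thus have an injective map from non-final rows to non-initial rows that passes outputs to inputs. Iterate it from an initial row. By injectivity no row repeats, and the graph is finite, so we reach a final row. The rows along the way spell a halting computation of $M$.

*Property 2.* Suppose $M$ halts after $\tau$ steps. Choose $N\ge\tau+2$ so large that its configurations $u_0,\dots,u_\tau$ can be written with length $N$. Let $k$ be given by Theorem 3.3. A graph of tree-width greater than $k$ contains an ordered $N\times N$ grid, and we use its first $\tau+2$ rows.

For $t\le\tau+1$ and $s\le N$, choose $x\in C_{t,s}$ with $p_t(x)\in C_{t+1,s}$. Let $a$ be the $s$-th symbol of $u_{t-1}$. Give $x$ the output $(p_t,a)$, and give $p_t(x)$ the input $(p_t^{-1},a)$. Mark the rows and cells accordingly. This labelling satisfies all requirements. ∎

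The first consequence concerns FIFO systems. Fix finitely many processes and FIFO channels. A *communicating finite-state machine* has a finite automaton for each process, a finite message alphabet, and a set of accepting tuples of states.

An execution in which all messages are received determines a *message sequence chart*. This is a finite queue graph whose lines are the processes and whose channels match sends with receives. For a class $\mathcal C$ of charts, $\mathrm{Reach}(\mathcal C)$ asks whether a given machine has an accepting execution whose chart is in $\mathcal C$.

**Theorem 4.3.** *If $\mathrm{Reach}(\mathcal C)$ is decidable, then $\mathcal C$ has bounded tree-width. For MSO-definable $\mathcal C$, the converse holds as well.*

*Proof.* A machine can simulate a line system on charts. Each process guesses a tuple of languages and the labels of its events, and checks its own language. A sender transmits its label as the message, and the receiver checks $R_g$. The accepting tuples require that all processes guessed the same tuple of languages.

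If $\mathcal C$ has unbounded tree-width, then by Theorem 4.2 the machine simulating $\mathcal S_M$ is a positive instance iff $M$ halts. The converse is the method of [19]: the existence of an accepting execution is expressible in MSO, so Proposition 2.2 applies. ∎

## 5 Approximate Analyses of AAPA

Fix a number $n$ of traces, a number $d$ of branches, and a finite set $O$ of *observations*. Every alphabet $\Sigma$ comes with a map to $O$. Observations let a restriction depend on the traces, as stuttering does. For data-independent restrictions, $O$ is a singleton.

**Definition 5.1 (Scenario).** A *scenario* consists of words $o_1,\dots,o_n\in O^\omega$ and schedules $\sigma_1,\dots,\sigma_d\in[n]^\omega$.

Its *alignment graph* is a queue graph with $n+d$ lines. There is one line for the positions of each tape and one for the steps of each schedule. The channel $(i,j)$ maps a position of tape $i$ to the step of $\sigma_j$ that reads it, if there is one. The *width* of the scenario is the tree-width of this graph.

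Let $G^t$ be the finite queue graph formed by the first $t$ steps of each schedule and the positions they read. Unread parts of the tapes are pendant paths. By Proposition 2.2, the width is therefore the supremum of the tree-widths of the graphs $G^t$.

A *$d$-branch specification* is a finite disjunction of conjunctions $\mathcal A_1\wedge\dots\wedge\mathcal A_d$ of NAPA, and is thus an AAPA. It *holds along* $\sigma_1,\dots,\sigma_d$ on given words if, in some disjunct, each $\mathcal A_j$ has an accepting run with schedule $\sigma_j$.

Every class $\mathcal C$ of scenarios defines an approximate analysis $\mathrm{MC}(\mathcal C)$. Its input is a Kripke structure $\mathcal K$ and a $d$-branch specification $\Phi$. It asks whether there are a scenario in $\mathcal C$ and traces of $\mathcal K$ with the observations of that scenario on which $\Phi$ holds along its schedules. This is the search for witnesses of an existential formula, or for counterexamples to a universal one, restricted to $\mathcal C$.

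Let $\mathcal C_k$ be the class of all scenarios of width at most $k$. We regard scenarios as alignment graphs labelled by observations, so that it makes sense to call a class MSO-definable.

**Theorem 5.2.** *Let $\mathcal C$ be any class of scenarios.*

1. *If $\mathrm{MC}(\mathcal C)$ is decidable, then $\mathcal C\subseteq\mathcal C_k$ for some $k$.*
2. *$\mathrm{MC}(\mathcal C_k)$ is decidable for every $k$.*
3. *If $\mathcal C$ is MSO-definable, then $\mathrm{MC}(\mathcal C)$ is decidable iff $\mathcal C$ has bounded width.*

For the proof, we translate line systems into specifications. Some care is needed because a schedule may stop reading a tape.

**Lemma 5.3.** *From a line system $\mathcal S$ one can compute a $d$-branch specification $\Phi$ with the following properties.*

1. *If $\Phi$ holds on some words along some schedules, then $\mathcal S$ accepts some finite queue graph.*
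2. *If $\mathcal S$ accepts a graph $G^t$ of a scenario, then $\Phi$ holds along its schedules on some words with its observations.*

*Proof.* The alphabet is $O\times\Lambda\times2^{[d]}$. We call the elements of the third component *flags*.

There is one disjunct for each tuple of line languages of $\mathcal S$ and each set $J\subseteq[n]\times[d]$. We omit the disjuncts in which some tape $i$ does not occur in $J$ although its language excludes the empty word.

The automaton $\mathcal A_j$ has a finite first phase, after which it accepts along any schedule. During the first phase it guesses a label for each of its steps and checks the following.

- It reads tape $i$ iff $(i,j)\in J$. Among the positions it reads on such a tape, exactly the last one carries flag $j$.
- Its step labels declare the correct ports and spell a word of the language for its line. Together with the labels it reads, they satisfy the channel relations.
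- Suppose the prefix it reads on tape $i$ contains every flag $j'$ with $(i,j')\in J$. Then the labels of this prefix spell a word of the language for tape $i$. Moreover, each position of the prefix declares exactly those channels $(i,j')\in J$ whose flag $j'$ has not occurred at an earlier position.

Assume that all $\mathcal A_j$ accept. Their first phases define a finite labelled queue graph. For $(i,j)\in J$, the automaton $\mathcal A_j$ reads tape $i$ exactly up to the first flag $j$. An automaton that reads furthest on tape $i$ therefore sees all these flags and performs the third check for the whole line. So $\mathcal S$ accepts the graph.

Conversely, given an accepting labelling of $G^t$, write its tape labels onto the tapes. Let $J$ record which schedules read which tapes in their first $t$ steps, and put flag $j$ on the last position of each tape that $\sigma_j$ reads in these steps. Then all $\mathcal A_j$ accept with first phases of length $t$. ∎

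*Proof of Theorem 5.2.* Suppose $\mathcal C$ has unbounded width. Given $M$, apply Lemma 5.3 to $\mathcal S_M$, and let $\mathcal K$ generate all words. If $M$ does not halt, the instance is negative. If $M$ halts, take $k$ from Theorem 4.2. Some scenario in $\mathcal C$ has a graph $G^t$ of tree-width greater than $k$, so the instance is positive. Hence $\mathrm{MC}(\mathcal C)$ is undecidable.

For the upper bounds, MSO can state that a labelled graph is an alignment graph. The lines must be infinite successor chains, and the channels must be increasing. Each step must read exactly one position, and each schedule must read an initial segment of each tape. MSO can also guess paths of $\mathcal K$ on the tape lines and accepting runs on the schedule lines. Proposition 2.2 now gives (2) and, after adding the sentence that defines $\mathcal C$, the remaining direction of (3). ∎

The lower bound uses only automata with reachability acceptance. It also constrains any analysis that restricts the head movements of general AAPA, since such an analysis applies in particular to runs with $d$ branches.

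The two analyses of [16] fit the theorem as follows.

- For $k$-synchronous schedules, list the tape positions by index, each followed by the steps that read it. Every edge then joins vertices whose indices differ by at most $k+1$.
- For $k$-context-bounded schedules, list the positions tape by tape in the same way. Apart from at most $(k-1)d$ context switches, every edge stays at one position or joins two consecutive ones.

In both cases boundedly many edges leave each initial segment, so the width is bounded. The classes $\mathcal C_k$ contain much more. For $d=1$, listing the steps in time order, each with the position it reads, bounds the width by $n+2$. This holds however far the heads drift apart and however often they alternate.

## 6 Decidable Fragments of $H_\mu$

### 6.1 Data-dependent alignments

A *scheduler* is a deterministic finite automaton over $O$ whose states are labelled by directions. In each state it reads the next observation on the indicated tape. On $n$ traces it thus produces a schedule and an *interleaving*, which is a word over $[n]\times\Sigma$. Lockstep traversal and the skipping of unobservable steps are examples.

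Fix schedulers $S_1,\dots,S_d$. An *aligned formula* has the prefix $\exists\pi_1\dots\exists\pi_n$ or $\forall\pi_1\dots\forall\pi_n$. Its body is a Boolean combination of statements of the form "the interleaving produced by $S_j$ lies in the $\omega$-regular language $P$". Each such statement is recognised by a NAPA, so aligned formulas belong to $H_\mu$.

**Corollary 6.1.** *Model checking aligned formulas for $S_1,\dots,S_d$ is decidable iff the scenarios produced by these schedulers have bounded width.*

*Proof.* These scenarios form an MSO-definable class $\mathcal C$. Universal formulas reduce to existential ones by negation. Since $\omega$-regular languages are closed under Boolean operations, the body can be written as a disjunction of conjunctions with one statement per scheduler. This is a $d$-branch specification.

Conversely, acceptance by a NAPA along the schedule of $S_j$ is an $\omega$-regular property of the interleaving. So the problem is equivalent to $\mathrm{MC}(\mathcal C)$, and Theorem 5.2 applies. ∎

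### 6.2 Regular restrictions for the full logic

We now allow unbounded branching and arbitrary quantifier prefixes. Let $n\ge2$. A *discipline* $\mathcal D$ is a deterministic automaton over $[n]$ with a partial transition function, in which every state is reachable and has a successor. Let $L(\mathcal D)$ be the set of schedules that label its infinite initial paths. Under the *$\mathcal D$-semantics*, an AAPA accepts iff it has an accepting run all of whose schedules lie in $L(\mathcal D)$.

A *loop* is a non-empty closed path of $\mathcal D$. We write $|v|_i$ for the number of occurrences of direction $i$ in $v$.

**Definition 6.2.** $\mathcal D$ is *balanced* if there are positive integers $\rho_1,\dots,\rho_n$ such that $\rho_i|v|_i=\rho_j|v|_j$ whenever $v$ is a loop from which a loop containing both $i$ and $j$ is reachable. The second loop may be $v$ itself.

This property is decidable, since it suffices to consider simple loops $v$. The $k$-synchronous and $k$-context-bounded disciplines are balanced. So are the schedule $(112)^\omega$ and a lockstep phase followed by $k$ contexts. The discipline that allows $1^*(12)^\omega$ is not.

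**Theorem 6.3.** *For a discipline $\mathcal D$, the following are equivalent.*

1. *Model checking $H_\mu$ formulas with $n$ trace variables under the $\mathcal D$-semantics is decidable.*
2. *The same problem is decidable for purely existential formulas.*
3. *The scenarios consisting of $n$ schedules from $L(\mathcal D)$ have bounded width.*
4. *$\mathcal D$ is balanced.*

*Proof.* Clearly (1) implies (2), and (2) implies (3) by Theorem 5.2.

*(3) implies (4).* Let $z$ be a loop containing directions $i\ne j$, and let $uz^\omega\in L(\mathcal D)$. From a large position $x$ of tape $i$, go to the step that reads it. Follow the schedule to the next step in direction $j$, and go to the position read there. This *transfer* leads to position
$$\frac{|z|_j}{|z|_i}\,(x-|u|_i)+|u|_j+O(1)$$
of tape $j$, where the error bound depends only on $z$.

Consider a cyclic sequence of transfers through distinct tapes, each using its own schedule. It needs at most $n$ schedules. Write its composite as $x\mapsto\alpha x+\beta+O(1)$.

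Given $N$, follow the cycle repeatedly from the positions $x,x+D,\dots,x+(N-1)D$ until $N$ visits to lines have been made. The accumulated errors are bounded in terms of $N$ and the loops. So for a $D$ depending only on these, the $N$ walks stay in order and occupy disjoint cells. At each visit they span an interval whose length is bounded independently of $x$ and of the prefixes $u$.

If $\alpha\ne1$, or if $\alpha=1$ and $|\beta|$ is large enough, then for large $x$ these intervals are pairwise disjoint. They then form an ordered $N\times N$ grid.

By (3), we therefore have $\alpha=1$ for every such cycle. Form the multigraph on the tapes that has an edge between $i$ and $j$ for each loop containing both. Fixing ratios along a spanning forest gives positive integers $\rho_i$ with $\rho_i|z|_i=\rho_j|z|_j$ for every loop $z$ containing $i$ and $j$.

Now let such a $z$ be reachable from a loop $v$. Then $L(\mathcal D)$ contains schedules $uyz^\omega$ and $uv^hyz^\omega$ for all $h$. Transfer from $i$ to $j$ by the first and back by the second. The composite has $\alpha=1$ and
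$$\beta=h\,(\rho_i|v|_i-\rho_j|v|_j)/\rho_i .$$
Since $h$ is arbitrary, (3) forces $\rho_i|v|_i=\rho_j|v|_j$.

*(4) implies (1).* Call a direction *internal* to a strongly connected component $S$ of $\mathcal D$ if it labels a transition within $S$. Any two internal directions $i$ and $j$ occur on a common loop. An initial path ending in $S$ decomposes into a simple path and loops from which $S$ is reachable. Its head positions $c_i$ and $c_j$ therefore satisfy $|\rho_ic_i-\rho_jc_j|\le b$, for a constant $b$ computable from $\mathcal D$.

Represent position $x$ of tape $i$ by the number $\rho_ix$, and represent a trace by unary predicates on these numbers. Acceptance under the $\mathcal D$-semantics is a parity game. Its configurations consist of a state of the AAPA, a state of $\mathcal D$ and the head positions.

For each pair of states we construct an MSO formula over $(\mathbb N,<)$ with free variables for the traces and the heads. On reachable configurations, it will state that the existential player wins. We proceed by induction on the components of $\mathcal D$, starting with the bottom ones.

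While a play stays in $S$, the heads that are not internal remain fixed. The internal heads are described by one number and a tuple of offsets in $[-b,b]$. This part of the game is thus MSO-interpretable in finitely many copies of $\mathbb N$, with the fixed heads as parameters. Moves that leave $S$ are evaluated by the formulas already constructed. Winning regions of parity games with a fixed set of priorities are MSO-definable [28], which completes the induction.

Finally, trace quantifiers become set quantifiers relativised to the traces of the Kripke structure. The resulting sentence is decided by Büchi's theorem [8]. ∎

## 7 Conclusion

We proved that large tree-width in a queue graph forces a large ordered grid, and that local constraints on such a grid can simulate Turing machines. As a result, every decidable restriction on the head movements of runs with boundedly many branches is contained in a tree-width analysis. The same invariant decides which finite-state alignments and which regular disciplines give decidable fragments of $H_\mu$. It is also necessary for decidable reachability over classes of message sequence charts.

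Three questions remain. Our proof of Theorem 3.3 gives no explicit bound on $k$, and it would be useful to know one. For data-dependent restrictions with unboundedly many branches, we have no exact criterion. Finally, Lemma 3.4 relies on channels being order-preserving, so the proof does not cover stacks. We do not know whether Theorem 4.3 extends to multi-pushdown systems.
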